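\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:twisted}}
\newtheorem*{introB}{Theorem \ref{thm:filling}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[The taut polynomial, one prime at a time]{The taut polynomial and the Alexander polynomial, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak showed that the taut polynomial of a veering triangulation is the Alexander polynomial of the underlying manifold twisted by the edge-orientation homomorphism. We give an elementary proof which makes no use of Reidemeister torsion. It compares the multiplicities of each irreducible polynomial in the two invariants, using the dual spine if the irreducible polynomial is symmetric and the boundary tori if it is not. The symmetry of the taut polynomial is obtained at the same time.

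We also derive Parlak's Dehn filling formulas from a single identity, which we prove directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Veering triangulations first appeared in Agol's work on pseudo-Anosov mapping tori \cite{Agol}. They have since become a standard combinatorial model for pseudo-Anosov flows, fibred or not \cite{LMTflow}. Landry, Minsky and Taylor attached to each of them the \emph{taut polynomial} \cite{LMT}, from which McMullen's Teichm\"uller polynomial \cite{McMullen} can be recovered by specialisation. Parlak then identified the taut polynomial with a classical invariant \cite{Parlak}. The purpose of this paper is to give a simpler proof of her result.

Throughout, $M$ is a compact, connected, oriented 3-manifold with nonempty toroidal boundary, and $\V$ is a finite veering triangulation of its interior. We put
\[H_M=H_1(M;\zz)/\text{torsion}\]
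and write $\pi\colon\pi_1(M)\to H_M$ for the projection. The triangulation determines its taut polynomial $\Theta_\V\in\zz[H_M]$ and the \emph{edge-orientation homomorphism} $\omega\colon\pi_1(M)\to\{-1,1\}$. Polynomial invariants, and all equalities between them, are understood up to a unit.

\begin{introA}[{Parlak \cite[Theorem 5.7]{Parlak}}]
Let $\V$ be a finite veering triangulation of a connected 3-manifold $M$. Then
\[\Theta_\V=\Delta_M^{\omega\otimes\pi}.\]
\end{introA}

The proof in \cite{Parlak} has two steps. The first shows that $\Theta_\V$ is the order of the twisted homology module $H_1(M,\partial M)$. The second, \cite[Lemma 5.5]{Parlak}, states that $H_1(M,\partial M)$ and $H_1(M)$ have the same order, and appeals to Milnor's duality theorem for Reidemeister torsion \cite{Milnor}. To pass from that theorem to polynomials one also needs the formula for torsion in terms of the orders of the homology modules in all degrees \cite{Turaev86}. One must also treat separately the case in which the twisted complex is not acyclic, and this case does occur \cite{Vanishing}. We know of no other proof; later work such as \cite{CMUY, Vanishing} quotes the theorem from \cite{Parlak}.

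We keep the first step and replace the second by a dichotomy. Let $\Delta=\Delta_M^{\omega\otimes\pi}$, and let a bar denote the involution $h\mapsto h^{-1}$ of $\zz[H_M]$. The matrix which defines $\Theta_\V$ can be read in two ways.
\begin{itemize}
\item Its columns are the boundaries of the faces of $\V$. Thus $\Theta_\V$ differs from $\Delta$ only through the homology of $\partial M$.
\item Its rows, conjugated, are the boundaries of the 2-cells of the dual spine. Thus $\Theta_\V$ differs from $\Delta$ only by a bar.
\end{itemize}
Now fix an irreducible polynomial $p$. If $p$ is symmetric, the bar does not change its multiplicity. If $p$ is not symmetric, the homology of $\partial M$ vanishes after localising at $p$. In both cases $p$ has the same multiplicity in $\Theta_\V$ as in $\Delta$.

The argument needs only cellular homology and the Smith normal form, and the vanishing case requires no extra work. It also proves that $\Theta_\V$ is symmetric (Corollary~\ref{cor:symmetric}), a fact for which \cite{Parlak} invokes a further duality theorem.

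Next we consider a Dehn filling $N$ of $M$, with core curves $\ell_1,\dots,\ell_k$ and induced epimorphism $i_*\colon H_M\to H_N$. In \cite[Theorem 6.3]{Parlak} the specialisation $i_*(\Theta_\V)$ is computed in five cases by means of Turaev's results \cite{Turaev75}. We prove one identity which contains all five. In it, $\delta_M$ and $\delta_N$ are the orders of the zeroth twisted homology modules of $M$ and $N$.

\begin{introB}
Suppose that $b_1(N)>0$, that every $[\ell_j]\in H_N$ is nontrivial, and that $\omega$ extends to $\omega_N\colon\pi_1(N)\to\{-1,1\}$. Put $c=2$ if $N$ is closed and $c=1$ otherwise. Then
\[\delta_N^{\,c}\cdot i_*(\Theta_\V)=i_*(\delta_M)\cdot\Delta_N^{\omega_N\otimes\pi_N}\cdot\prod_{j=1}^k\big([\ell_j]-\omega_N(\ell_j)\big).\]
\end{introB}

Parlak's formulas, and her criterion for $i_*(\Theta_\V)$ to equal $\Delta_N$ up to signs of variables, follow in Corollaries \ref{cor:cases} and \ref{cor:equality}. The necessity half of that criterion requires $\Delta_N\neq0$; see Remark \ref{rem:zero}.

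Most of the ingredients have earlier sources. The homomorphism $\omega$, and the idea that it turns switch relations into boundaries, are Parlak's. We describe $\omega$ by vertex orders, as in the theory of branched spines \cite{BP}; Hall \cite{Hall} uses this language for veering triangulations. Reading the taut matrix on the dual spine appears as a computational device in \cite[Section 2]{Vanishing}, and Garoufalidis and Yoon \cite{GY} compute Alexander polynomials from the spine of an ordered triangulation. The correspondence between dual cells is also the starting point of \cite{Milnor}. Inverting peripheral elements in order to discard the boundary is a standard device in Blanchfield duality for links \cite{Blanchfield, Hillman}. Section \ref{sec:filling} follows the classical method of Fox and Torres \cite{Fox, Torres}. Our contribution is to combine these ideas into a proof which needs none of the theorems on torsion.

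\section{Transverse taut veering triangulations}\label{sec:veering}

Let $T$, $F$ and $E$ be the sets of tetrahedra, faces and edges of an ideal triangulation of $M$. When we speak of the vertices or edges of a simplex we mean those of the model simplex, before any identifications.

The triangulation is \emph{transverse taut} if its faces are cooriented so that the following two conditions hold.
\begin{itemize}
\item Each tetrahedron has two \emph{bottom faces}, cooriented inwards, and two \emph{top faces}, cooriented outwards. The edge shared by the bottom faces is the \emph{bottom diagonal}, the edge shared by the top faces is the \emph{top diagonal}, and the other four edges are \emph{equatorial}.
\item Each edge of the triangulation occurs exactly twice as a diagonal.
\end{itemize}
If $n=|T|$, it follows that $|F|=2n$ and $|E|=n$.

View each face from the side into which its coorientation points, and read its edges anticlockwise. The triangulation is \emph{veering} if its edges are coloured so that in every tetrahedron
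\begin{equation}\label{eq:veering}
\begin{aligned}
&\text{each bottom face reads (bottom diagonal, blue, red),}\\
&\text{each top face reads (top diagonal, red, blue);}
\end{aligned}
\end{equation}
see \cite[Section 2.1]{LMT}. In particular the colours alternate around the equator.

Every face $f$ is a bottom face of exactly one tetrahedron. The bottom diagonal of that tetrahedron is the \emph{large} edge of $f$, and the other two edges of $f$ are \emph{small}. The \emph{upper track} is the train track in the 2-skeleton which has one switch in each face, with its large half-branch running to the large edge and its small half-branches running to the small edges.

We use the colouring only through the following well-known fact; compare \cite{Computation}.

\begin{lemma}\label{lem:large}
The large edges of the two top faces of a tetrahedron are a pair of opposite equatorial edges.
\end{lemma}

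\begin{proof}
In the cyclic order of the three edges of a face, a blue edge is followed by a red edge exactly once. By \eqref{eq:veering} the remaining edge is the large one. A top face reads $(d,r,b)$, where $d$ is the top diagonal, $r$ is red and $b$ is blue. So its large edge is $r$ if $d$ is red, and $b$ if $d$ is blue. The two large edges are therefore the two equatorial edges with the colour of $d$, and these are opposite.
\end{proof}

\section{The edge-orientation double cover}\label{sec:cover}

\begin{definition}
A linear order on the vertices of an edge, face or tetrahedron of $\V$ is \emph{admissible} if, in each triangle contained in that simplex, the large edge joins the first vertex of the triangle to the last.
\end{definition}

\begin{lemma}\label{lem:orders}
Every edge, face and tetrahedron has exactly two admissible orders, each the reverse of the other.
\end{lemma}

\begin{proof}
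This is clear for an edge. For a face, admissibility says that the middle vertex is the one opposite the large edge.

In a tetrahedron, label the ends of the top diagonal $1$ and $2$. By Lemma \ref{lem:large} we can label the other vertices $0$ and $3$ so that the top faces $012$ and $123$ have large edges $02$ and $13$. Both bottom faces have large edge $03$. Hence $0<1<2<3$ and its reverse are admissible. There are no others: any two faces share an edge, so an admissible order on one face determines those on the other three.
\end{proof}

Restriction to a subsimplex is thus a bijection on admissible orders. It follows that the pairs
\[(\text{point},\ \text{admissible order on the open simplex containing it})\]
form a double cover of the interior of $M$. Let $\omega\colon\pi_1(M)\to\{-1,1\}$ be its monodromy.

An order directs each edge from its smaller vertex to its larger. On a face, the admissible orders are those for which the small edges form a directed path with the same start and end as the large edge. Equivalently, the three edges are directed by a transverse orientation of the upper track. So our cover is the \emph{edge-orientation double cover} of \cite[Section 4]{Parlak}, and $\omega$ is the \emph{edge-orientation homomorphism}.

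A connected cover of $\V$ is \emph{edge-orientable} if the double cover pulls back to a trivial one, that is, if its fundamental group lies in $\ker\omega$. This applies to the universal cover $\widetilde M$. We fix compatible admissible orders on all simplices of $\widetilde M$. By the definition of $\omega$,
\begin{equation}\label{eq:deck}
\text{$\gamma\in\pi_1(M)$ preserves these orders if $\omega(\gamma)=1$, and reverses them otherwise.}
\end{equation}

\section{The taut polynomial and the Alexander polynomial}\label{sec:main}

\subsection{Orders of modules}
Let $H$ be a finitely generated free abelian group, written multiplicatively. The ring $\Lambda=\zz[H]$ is a Noetherian unique factorisation domain. An element $P\in\Lambda$ is \emph{symmetric} if $\overline P$ is a unit multiple of $P$.

Let $A$ be a finitely generated $\Lambda$-module, presented by a matrix with $l$ rows, one for each generator. Its \emph{order} $\ord A$, also called its zeroth Fitting invariant, is the greatest common divisor of the $l\times l$ minors of that matrix.

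For an irreducible $p\in\Lambda$ let $v_p(P)$ be the multiplicity of $p$ in $P$, with $v_p(0)=\infty$. These multiplicities determine $P$ up to a unit. The localisation $\Lambda_p$ at the prime ideal $(p)$ is a discrete valuation ring, and the Smith normal form over $\Lambda_p$ gives
\begin{equation}\label{eq:length}
v_p(\ord A)=\length_{\Lambda_p}A_p.
\end{equation}
Hence $\ord A\neq0$ exactly when $A$ is torsion, and orders multiply in short exact sequences. Recall also that localisation is exact, and so commutes with homology.

\subsection{Twisted Alexander polynomials}
Let $Y$ be a finite connected complex and $\rho\colon\pi_1(Y)\to\pm H$ a homomorphism to the units of $\Lambda$. The complex $C_*(Y;\rho)$ is obtained from the cellular chain complex of the universal cover by choosing a lift of each cell and applying $\rho$ to the entries of the boundary matrices. Its homology is $H_*(Y;\rho)$. Subcomplexes and pairs are treated in the same way. We have
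\[H_0(Y;\rho)=\Lambda/\big(\rho(\gamma)-1:\gamma\in\pi_1(Y)\big),\]
and it suffices to let $\gamma$ run over a generating set.

For $M$ we take $H=H_M$ and $\rho=\omega\otimes\pi$, that is, $\rho(\gamma)=\omega(\gamma)\pi(\gamma)$. The \emph{twisted Alexander polynomial} is
\[\Delta_M^{\omega\otimes\pi}=\ord H_1(M;\rho).\]
Using $\pi$ in place of $\rho$ gives the ordinary Alexander polynomial $\Delta_M$.

\begin{lemma}\label{lem:minors}
Let $Y$ be a finite connected 2-complex with $\chi(Y)=0$ and with $m$ two-cells, and let $\rho\colon\pi_1(Y)\to\pm H$ be nontrivial. Then $\ord H_1(Y;\rho)$ is the greatest common divisor of the $m\times m$ minors of $\partial_2$.
\end{lemma}

\begin{proof}
Since $H_0(Y;\rho)$ is torsion and $\chi(Y)=0$, the kernel of $\partial_1$ has rank $m$. Localise at an irreducible $p$. The image of $\partial_1$ becomes free, so its kernel becomes a free direct summand. In a basis adapted to this summand, $\partial_2$ consists of an $m\times m$ presentation matrix for $H_1(Y;\rho)_p$ together with rows of zeros. A change of basis does not alter the ideal of $m\times m$ minors, so the claim follows from \eqref{eq:length}.
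\end{proof}

\begin{lemma}\label{lem:tori}
The homomorphism $\rho=\omega\otimes\pi$ is nontrivial. If $p\in\zz[H_M]$ is irreducible and not symmetric, then $H_*(\partial M;\rho)_p=0$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be curves on a boundary torus which cross once. They are not both trivial in $H_M$, because a surface bounded by a multiple of $a$ has nonzero intersection number with $b$. So we may assume that $\pi(a)=t^m$ with $t\in H_M$ primitive and $m\geq1$. In particular $\rho(a)\ne1$.

The element $\rho(a)-1=\pm t^m-1$ divides $t^{2m}-1$. The irreducible factors of $t^{2m}-1$ are cyclotomic polynomials in $t$, and these are symmetric. Hence $\rho(a)-1$ is a unit in $\Lambda_p$. The twisted chain complex of the torus is
\[0\longrightarrow\Lambda\xrightarrow{\ \binom{1-\rho(b)}{\rho(a)-1}\ }\Lambda^2\xrightarrow{\ (\rho(a)-1,\ \rho(b)-1)\ }\Lambda\longrightarrow0,\]
and it becomes exact once $\rho(a)-1$ is inverted.
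\end{proof}

\subsection{The taut polynomial}
Let $\Lambda=\zz[H_M]$. Choose lifts $\tilde e$ and $\tilde f$ to $\widetilde M$ of all $e\in E$ and $f\in F$. Suppose that $\tilde f$ has large edge $\gamma_0\tilde e_0$ and small edges $\gamma_1\tilde e_1$ and $\gamma_2\tilde e_2$. Define $D\colon\Lambda^F\to\Lambda^E$ by
\[D(f)=\pi(\gamma_0)e_0-\pi(\gamma_1)e_1-\pi(\gamma_2)e_2.\]
This is the switch relation of the upper track in the maximal free abelian cover of~$M$. The \emph{taut polynomial} $\Theta_\V$ is the greatest common divisor of the $n\times n$ minors of the $n\times2n$ matrix $D$ \cite[Section 3]{LMT}.

\subsection{Comparison of polynomials}

\begin{theorem}\label{thm:twisted}
Let $\V$ be a finite veering triangulation of a connected 3-manifold $M$. Then
\[\Theta_\V=\Delta_M^{\omega\otimes\pi}.\]
\end{theorem}

\begin{proof}
Write $\rho=\omega\otimes\pi$ and $\Delta=\Delta_M^{\omega\otimes\pi}$.

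\emph{The columns of $D$.} Truncating the tetrahedra gives a cell structure on $M$ in which the cells not contained in $\partial M$ correspond to $T$, $F$ and $E$. Orient each $\tilde e$ by the fixed order. If $\tilde f$ has vertices $v_0<v_1<v_2$, orient it so that
\[\partial\tilde f=[v_0v_2]-[v_0v_1]-[v_1v_2].\]
The first term is the large edge. By \eqref{eq:deck}, this equation reads
\begin{equation}\label{eq:boundary}
\partial\tilde f=\omega(\gamma_0)\gamma_0\tilde e_0-\omega(\gamma_1)\gamma_1\tilde e_1-\omega(\gamma_2)\gamma_2\tilde e_2.
\end{equation}
Since $\omega(\gamma)\rho(\gamma)=\pi(\gamma)$, the map $\partial_2$ of $C_*(M,\partial M;\rho)$ is exactly $D$. There are no relative 0-cells, so
\begin{equation}\label{eq:relative}
\Theta_\V=\ord H_1(M,\partial M;\rho).
\end{equation}

\emph{The rows of $D$.} The manifold $M$ deformation retracts onto the spine $X$ dual to $\V$. It has $n$ vertices, $2n$ edges $f^*$ and $n$ two-cells $e^*$. Orient the dual cells by the right-hand rule. Deck transformations preserve the orientation of $\widetilde M$, so the coefficient of $\gamma\tilde e$ in $\partial\tilde f$ equals the coefficient of $\gamma^{-1}\tilde f^*$ in $\partial\tilde e^*$. Since $\rho(\gamma^{-1})=\overline{\rho(\gamma)}$, the map $\partial_2$ of $C_*(X;\rho)$ is the transpose of $\overline D$. As $\rho$ is nontrivial, Lemma \ref{lem:minors} gives
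\begin{equation}\label{eq:bar}
\Delta=\overline{\Theta_\V}.
\end{equation}

\emph{The dichotomy.} Let $p\in\Lambda$ be irreducible. If $p$ is symmetric, then \eqref{eq:bar} gives
\[v_p(\Delta)=v_{\overline p}(\Theta_\V)=v_p(\Theta_\V).\]
If $p$ is not symmetric, then Lemma \ref{lem:tori} and the exact sequence of the pair give
\[H_1(M;\rho)_p\cong H_1(M,\partial M;\rho)_p.\]
So $v_p(\Delta)=v_p(\Theta_\V)$ by \eqref{eq:length} and \eqref{eq:relative}. The multiplicities agree for every $p$, and therefore $\Delta=\Theta_\V$.
\end{proof}

Comparing the theorem with \eqref{eq:bar} gives the following.

\begin{corollary}\label{cor:symmetric}
The taut polynomial is symmetric.\qed
\end{corollary}

For a homomorphism $\sigma\colon H\to\{-1,1\}$, let $P\mapsto P^\sigma$ be the ring automorphism of $\zz[H]$ given by $h\mapsto\sigma(h)h$. In terms of a basis of $H$,
\[P^\sigma=P(\sigma(h_1)h_1,\dots,\sigma(h_r)h_r).\]

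\begin{corollary}\label{cor:untwisted}
If the maximal free abelian cover of $\V$ is edge-orientable, then $\omega=\sigma\circ\pi$ for some $\sigma\colon H_M\to\{-1,1\}$, and $\Theta_\V=\Delta_M^\sigma$.
\end{corollary}

\begin{proof}
The hypothesis says that $\ker\pi\leq\ker\omega$, so $\sigma$ exists. The boundary matrices for $\omega\otimes\pi$ are the images of those for $\pi$ under $P\mapsto P^\sigma$. Hence $\Delta_M^{\omega\otimes\pi}=\Delta_M^\sigma$.
\end{proof}

\section{Dehn filling veering triangulations}\label{sec:filling}

Let $N$ be obtained by Dehn filling $k\geq0$ of the boundary tori of $M$, and let $\ell_1,\dots,\ell_k$ be the core curves. Let $\pi_N\colon\pi_1(N)\to H_N=H_1(N;\zz)/\text{torsion}$ be the projection. We write $i_*$ both for the epimorphism $H_M\to H_N$ and for the induced map of group rings.

\subsection{The specialisation $i_*(\Theta_\V)$}
Suppose that $\omega$ extends to a homomorphism $\omega_N\colon\pi_1(N)\to\{-1,1\}$. Put $\rho=\omega\otimes\pi$ and $\rho_N=\omega_N\otimes\pi_N$, and let
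\[\delta_M=\gcd\{\rho(\gamma)-1:\gamma\in\pi_1(M)\},\qquad \delta_N=\gcd\{\rho_N(\gamma)-1:\gamma\in\pi_1(N)\}.\]

\begin{theorem}\label{thm:filling}
Suppose that $b_1(N)>0$, that every $[\ell_j]\in H_N$ is nontrivial, and that $\omega$ extends to $\omega_N\colon\pi_1(N)\to\{-1,1\}$. Put $c=2$ if $N$ is closed and $c=1$ otherwise. Then
\[\delta_N^{\,c}\cdot i_*(\Theta_\V)=i_*(\delta_M)\cdot\Delta_N^{\omega_N\otimes\pi_N}\cdot\prod_{j=1}^k\big([\ell_j]-\omega_N(\ell_j)\big).\]
\end{theorem}

\begin{proof}
On $\pi_1(M)$ the homomorphism $\rho_N$ restricts to $i_*\circ\rho$, which is nontrivial because $b_1(N)>0$. Let $\Delta'=\ord H_1(M;\rho_N)$. The theorem follows from the two identities
\begin{align}
\delta_N\cdot i_*(\Theta_\V)&=i_*(\delta_M)\cdot\Delta',\label{eq:specialise}\\
\delta_N^{\,c-1}\cdot\Delta'&=\Delta_N^{\omega_N\otimes\pi_N}\cdot\prod_{j=1}^k\big(\rho_N(\ell_j)-1\big).\label{eq:fill}
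\end{align}

\emph{Proof of \eqref{eq:specialise}.} Collapse a maximal tree in the spine. This leaves one vertex, edges $x_0,\dots,x_n$, and $n$ two-cells. With coefficients twisted by $\rho$, the map $\partial_1$ is the row $(b_0,\dots,b_n)$, where $b_j=\rho(x_j)-1$. Let $a_j$ be $(-1)^j$ times the minor of $\partial_2$ obtained by deleting row $j$.

Both rows $(a_j)$ and $(b_j)$ annihilate $\partial_2$. Either $\partial_2$ has rank $n$ and they are proportional, or all $a_j$ vanish. In both cases $a_lb_j=a_jb_l$ for all $l$ and $j$. Take the greatest common divisor over $l$, once before and once after applying $i_*$. By Lemma~\ref{lem:minors}, Theorem~\ref{thm:twisted} and the surjectivity of $\pi_1(M)\to\pi_1(N)$, we get
\[\Theta_\V\cdot b_j=a_j\cdot\delta_M\qquad\text{and}\qquad\Delta'\cdot i_*(b_j)=i_*(a_j)\cdot\delta_N.\]
Hence
\[\delta_N\, i_*(\Theta_\V)\, i_*(b_j)=i_*(\delta_M)\,\Delta'\, i_*(b_j).\]
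Choose $j$ with $i_*(b_j)\neq0$ and cancel.

\emph{Proof of \eqref{eq:fill}.} All homology is now twisted by $\rho_N$, and $\Lambda=\zz[H_N]$. The $j$-th solid torus is attached to $M$ as a 2-cell and a 3-cell. The relative boundary of the 3-cell is the 2-cell multiplied by $\rho_N(\ell_j)-1$, which is nonzero. So $H_*(N,M)$ is concentrated in degree two, and there is an exact sequence
\[0\to H_2(M)\to H_2(N)\to\bigoplus_{j=1}^k\Lambda/(\rho_N(\ell_j)-1)\to H_1(M)\to H_1(N)\to0.\]
If $\Delta'=0$ then $H_1(M)$ is not torsion. Then neither is $H_1(N)$, and both sides of \eqref{eq:fill} vanish.

Otherwise, by Lemma \ref{lem:minors}, the map $\partial_2$ of the spine is injective and $H_2(M)=0$. Thus $H_2(N)$ is torsion. As orders are multiplicative, it remains to show that $\ord H_2(N)=\delta_N^{\,c-1}$.

If $\partial N\neq\emptyset$ then $N$ is homotopy equivalent to a 2-complex. So $H_2(N)$ is also torsion-free, and hence zero.

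If $N$ is closed, use the cell structure of a Heegaard splitting. It has a single 3-cell, and the loops $y_l$ dual to its 2-cells generate $\pi_1(N)$. For suitable lifts, $\partial_3$ is the column with entries $\rho_N(y_l)-1$. Thus $\partial_3=\delta_Nu$, where the column $u$ has coprime entries. Since $H_2(N)$ is torsion, $\ker\partial_2$ consists of the columns proportional to $u$. By unique factorisation these form $\Lambda u$. Therefore $H_2(N)\cong\Lambda/(\delta_N)$.
\end{proof}

\subsection{The edge-orientable case}
Let $\V^N$ be the cover of $\V$ determined by $i_*\circ\pi\colon\pi_1(M)\to H_N$. It is edge-orientable exactly when
\[\omega=\sigma_N\circ i_*\circ\pi\quad\text{for some }\sigma_N\colon H_N\to\{-1,1\}.\]
Below we use the standard fact that $b_1(M)$ is at least the number of boundary tori of $M$ \cite[Lemma 3.5]{Hatcher}.

\begin{corollary}[{Parlak \cite[Theorem 6.3]{Parlak}}]\label{cor:cases}
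Suppose that $b_1(N)>0$, that every $[\ell_j]\in H_N$ is nontrivial, and that $\V^N$ is edge-orientable. Put
\[P=\prod_{j=1}^k\big([\ell_j]-\sigma_N([\ell_j])\big).\]
If $b_1(N)\geq2$ then $i_*(\Theta_\V)=\Delta_N^{\sigma_N}\cdot P$. If $b_1(N)=1$ and $h$ generates $H_N$, then
\[i_*(\Theta_\V)=(h-\sigma_N(h))^{-d}\cdot\Delta_N^{\sigma_N}\cdot P,\]
where $d$ is given by the following table.
\[\begin{array}{c|cc}
&\partial N\neq\emptyset&N\text{ closed}\\ \hline
b_1(M)\geq2&d=1&d=2\\
b_1(M)=1&d=0\ \text{ and }\ k=0&d=1\ \text{ and }\ k=1
\end{array}\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:filling} with $\omega_N=\sigma_N\circ\pi_N$. As in Corollary \ref{cor:untwisted}, we have $\Delta_N^{\omega_N\otimes\pi_N}=\Delta_N^{\sigma_N}$. If $h_1,\dots,h_s$ is a basis of $H_N$, then the image of $\rho_N$ is generated by the elements $\sigma_N(h_j)h_j$. Hence $\delta_N=1$ if $s\geq2$, and $\delta_N=h-\sigma_N(h)$ if $s=1$.

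In the same way $\delta_M=1$ if $b_1(M)\geq2$. If $b_1(M)=1$ then $i_*$ is an isomorphism and $i_*(\delta_M)=\delta_N$. In this last case $\partial M$ is a single torus, which determines $k$.
\end{proof}

\begin{corollary}[{Parlak \cite[Theorem 6.3]{Parlak}}]\label{cor:equality}
Under the hypotheses of Corollary \ref{cor:cases}, the equality
\[i_*(\Theta_\V)=\Delta_N(\pm h_1,\dots,\pm h_s)\]
holds for some choice of signs in each of the following cases:
\begin{enumerate}
\item $N=M$;
\item $b_1(N)=1$, $\partial N\neq\emptyset$, $k=1$, and $[\ell_1]$ generates $H_N$;
\item $b_1(N)=1$, $N$ is closed, $k=2$, and each of $[\ell_1]$, $[\ell_2]$ generates $H_N$;
\item $b_1(M)=1$, $N$ is closed, and $[\ell_1]$ generates $H_N$.
\end{enumerate}
If $\Delta_N\neq0$, it holds in no other case.
\end{corollary}

\begin{proof}
In cases (2) and (3) the manifold $M$ has at least two boundary tori, so $b_1(M)\geq2$. Thus in cases (2), (3) and (4) we have $k=d$ and $P=(h-\sigma_N(h))^d$, and the equality follows. Case (1) is Corollary \ref{cor:untwisted}.

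Conversely, suppose that the equality holds and that $\Delta_N\neq0$. Given $\xi\colon H_N\to\zz$, define the \emph{breadth} of a nonzero polynomial as the difference between the largest and smallest values of $\xi$ on its support. Breadth is additive under products. It is unchanged by units and by sign changes of the variables.

If $s\geq2$, then $P$ has breadth zero for every $\xi$, and so $k=0$. If $s=1$, orient the cores so that $[\ell_j]=h^{m_j}$ with $m_j\geq1$. Comparing breadths gives $\sum_jm_j=d$. This yields one of the four cases unless $d=2$ and $k=1$. But if $N$ is closed and $k=1$, then some closed oriented surface in $N$ has nonzero intersection number with $\ell_1$. Its intersection with $M$ shows that the filling slope is torsion in $H_1(M;\zz)$. Hence $b_1(M)=b_1(N)=1$, and $d\neq2$.
\end{proof}

\begin{remark}\label{rem:zero}
The condition $\Delta_N\neq0$ is not written in \cite{Parlak}, but the converse needs it: if $\Delta_N=0$, both sides vanish whatever the cores are. Here is an example, on which nothing else in this paper depends.

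Let $N$ be the unit tangent bundle of a closed oriented hyperbolic surface $\Sigma$. Choose a filling family of homologically nontrivial closed geodesics, and let the $\ell_j$ be their lifts with both orientations. The geodesic flow has no perfect fits relative to these orbits \cite[Appendix]{Tsang}, so their complement has a veering triangulation \cite[Section 4]{LMTflow}. It is edge-orientable, because the stable foliation is transversely orientable \cite[Section 3]{Parlak}. Here $H_N=H_1(\Sigma;\zz)$, so the cores are nontrivial. The Alexander module of $N$ surjects onto that of $\Sigma$, which has rank $-\chi(\Sigma)>0$. Hence $\Delta_N=0$.
\end{remark}

\section{Consequences for the Teichm\"uller polynomial}

Let $N$ be a compact, connected, oriented hyperbolic 3-manifold and $\mathtt F$ a fibred face of its Thurston norm ball. Let $M$ be the exterior of the singular orbits $\ell_1,\dots,\ell_k$ of the associated suspension flow, and let $\V$ be Agol's veering triangulation of $M$. Landry, Minsky and Taylor proved that the Teichm\"uller polynomial of $\mathtt F$ is $\Theta_{\mathtt F}=i_*(\Theta_\V)$ \cite[Proposition 7.2]{LMT}. Each $\ell_j$ meets a fibre positively, so it is nontrivial in $H_N$. The results above therefore give the following; compare \cite[Section 7]{Parlak}.

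\begin{corollary}
The Teichm\"uller polynomial satisfies $\Theta_{\mathtt F}=i_*(\Delta_M^{\omega\otimes\pi})$. If $\omega$ extends over $N$, then Theorem \ref{thm:filling} holds with $\Theta_{\mathtt F}$ in place of $i_*(\Theta_\V)$. If $\V^N$ is edge-orientable, then so does Corollary \ref{cor:cases}.\qed
\end{corollary}

\end{document}
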